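\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\mmi}{\mathfrak i}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\ts}{\theta^\sharp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\title[The structure theorem for LCP Lie algebras]{A short proof of the structure theorem for locally conformally product Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A locally conformally product (LCP) structure on a Lie algebra consists of an inner product, a non-zero closed 1-form $\theta$, and a non-zero subspace $\mmu$ which is flat for the associated Weyl connection. Del Barco and Moroianu proved that if $\theta$ vanishes on $\mmu$, then the Lie algebra is a semidirect product defined by a conformal representation on the abelian ideal $\mmu$. They also proved that $\theta$ does vanish on $\mmu$ when the Lie algebra is unimodular and $\mmu$ is proper. We deduce both results, in full generality, from one elementary trace formula.
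\end{abstract}

\maketitle

\section{Introduction}

A compact conformal manifold is called locally conformally product (LCP) when it is equipped with a Weyl connection which is closed, is not exact, and has reducible holonomy. Belgun and Moroianu \cite{BM} expected all such connections to be flat. Matveev and Nikolayevsky \cite{MN} found one which is not, and Kourganoff \cite{Ko} proved that the universal cover of every non-flat example is the product of a Euclidean space and an irreducible incomplete manifold.

For left-invariant structures on compact quotients of Lie groups, the Euclidean factor corresponds to a subspace $\mmu$ of the Lie algebra $\mg$, and the Lee form to an element $\theta\in\mg^*$. This leads to the notion of LCP Lie algebra, due to Andrada, del Barco and Moroianu \cite{AdBM}, who settled the solvable unimodular case.

The general case was treated by del Barco and Moroianu \cite{dBM}. Their main result \cite[Thm.~4.9 and Cor.~4.10]{dBM} says that if the structure is {\em adapted}, i.e.\ $\theta|_\mmu=0$, then $\mmu$ is an abelian ideal and $\mg=\mmu^\perp\ltimes\mmu$, with $\mmu^\perp$ acting conformally. It is complemented by \cite[Thm.~4.2]{dBM}, according to which proper LCP structures on unimodular Lie algebras are adapted. These results are used in the later works \cite{FM,dBM2}, and we know of no proof of them other than the original one.

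In \cite{dBM} the two theorems have unrelated proofs. For the first, the LCP condition is translated into bracket relations, and the bracket is written in blocks along a splitting of $\mg$ into three summands. Two applications of the Jacobi identity, each followed by a sum-of-squares argument, show that $\mmu$ is an ideal and that it is abelian, and the action on $\mmu$ is then identified by Koszul's formula. For the second, one computes the curvature and Ricci tensors of a conformally flat structure induced on $\mmu$ and applies the Bochner formula.

The purpose of this note is to replace all these steps by a single observation (Proposition \ref{pro:trace}). If $k$ is the dimension of the space of all $u\in\mmu$ for which the Weyl derivative $\nabla_u$ vanishes on $\mg$, then
\[
\tr(\ad_x|_\mmu)=k\,\theta(x)\qquad\text{whenever }[x,\mmu]\subset\mmu.
\]
Taking $x\in\mmu$ gives the statement on unimodular Lie algebras (Theorem \ref{teo:unim}). Taking for $x$ the vector dual to $\theta$ gives $k=\dim\mmu$ in the adapted case, and the structure theorem (Theorem \ref{teo:main} and Corollary \ref{cor:main}) can then be read off from the vanishing of the torsion. Only linear algebra and the first Bianchi identity are needed, and no result of \cite{AdBM} or \cite{dBM} is used.

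The ingredients have precedents. The idea of dividing by the kernel of $x\mapsto\nabla_x$, so as to land in a Lie algebra of compact type, comes from Milnor's description of flat left-invariant metrics \cite[Thm.~1.5]{Mi}. It is applied to conformally flat structures in \cite[Prop.~3.2]{dBM}, and the case $\mmu=\mg$ of our formula appears in the proof of \cite[Cor.~3.3]{dBM}. The expanding action on $\mmu$ of the vector dual to $\theta$ is also what drives the proof of \cite[Prop.~4.7]{dBM}. Our contribution is to notice that Milnor's argument still works when $\mmu$ is proper, for every $x$ normalizing $\mmu$, and that this alone yields both theorems.

\section{Preliminaries}

Let $\mg$ be a real Lie algebra of finite dimension $n$, with derived algebra $\mg'$ and inner product $g$. Its trace form is $H^\mg(x):=\tr\ad_x$, and $\mg$ is unimodular when $H^\mg=0$. A 1-form $\theta\in\mg^*$ is closed when $\theta|_{\mg'}=0$. We write $\ts$ for the vector $g$-dual to $\theta$.

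The Weyl connection $\nabla=\nabla^\theta$ with Lee form $\theta$ is obtained from the Levi-Civita connection $\nabla^g:\mg\to\so(\mg)$ by setting
\[
\nabla_xy:=\nabla^g_xy+\theta(x)y+\theta(y)x-g(x,y)\ts .
\]
We only need two immediate consequences of this definition: for all $x,y\in\mg$,
\begin{gather}
\nabla_xy-\nabla_yx=[x,y],\label{eq:tor}\\
A_x:=\nabla_x-\theta(x)\Id\in\so(\mg).\label{eq:conf}
\end{gather}
A skew-symmetric map is traceless on each of its invariant subspaces, so \eqref{eq:conf} gives
\begin{equation}\label{eq:trW}
\tr(\nabla_x|_W)=\theta(x)\dim W\qquad\text{whenever }\nabla_xW\subset W.
\end{equation}

The curvature of $\nabla$ is $R_{x,y}:=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. By \eqref{eq:tor}, the cyclic sum of $R_{x,y}z$ equals that of $[x,[y,z]]$, whence the Bianchi identity
\begin{equation}\label{eq:bianchi}
R_{x,y}z+R_{y,z}x+R_{z,x}y=0.
\end{equation}

We also recall the fact behind the uniqueness of the Levi-Civita connection:
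\begin{equation}\label{eq:braid}
\text{if $S:\mg\to\so(\mg)$ is linear and $S_xy=S_yx$ for all $x,y$, then $S=0$.}
\end{equation}
Indeed, $g(S_xy,z)$ is symmetric in $x,y$ and skew-symmetric in $y,z$. It therefore changes sign under a cyclic permutation of its arguments, and such a permutation has order three. In particular, \eqref{eq:tor} and \eqref{eq:conf} determine $\nabla$.

\begin{defi}[\cite{AdBM,dBM}]
A subspace $\mmu\subset\mg$ is {\em flat} if
\[
\nabla_x\mmu\subset\mmu\quad\text{and}\quad R_{x,y}\mmu=0,\qquad\forall\,x,y\in\mg.
\]
An {\em LCP structure} on $\mg$ is a triple $(g,\theta,\mmu)$ with $\theta\neq0$ closed and $\mmu\neq0$ flat. It is {\em proper} if $\mmu\neq\mg$ and {\em adapted} if $\theta|_\mmu=0$.
\end{defi}

Given an LCP structure, we put $q:=\dim\mmu$. By \eqref{eq:conf}, every $\nabla_x$ preserves $\mmu^\perp$ as well as $\mmu$. Hence $\mmu$ and $\mmu^\perp$ are subalgebras, by \eqref{eq:tor}.

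\section{The trace formula}

Throughout this section $(g,\theta,\mmu)$ is an arbitrary LCP structure on $\mg$. We begin with a standard property of Riemannian curvature tensors: a vector killed by all curvature operators also annihilates $R$ when inserted in one of the first two slots.

\begin{lm}\label{lm:null}
For all $x\in\mg$ and $u\in\mmu$ one has $\nabla_{[x,u]}=[\nabla_x,\nabla_u]$ in $\End(\mg)$.
\end{lm}

\begin{proof}
Fix $u\in\mmu$ and put $S_x:=R_{x,u}$. As $\theta$ is closed, $S_x=[A_x,A_u]-A_{[x,u]}$ is skew-symmetric. As $R_{x,y}u=0$, \eqref{eq:bianchi} gives $S_xy=S_yx$. Thus $S=0$ by \eqref{eq:braid}.
\end{proof}

We now set
\[
\mmi:=\{u\in\mmu\,:\,\nabla_u=0\text{ in }\End(\mg)\},\qquad k:=\dim\mmi.
\]

\begin{pro}\label{pro:trace}
If $x\in\mg$ satisfies $[x,\mmu]\subset\mmu$, then
\begin{equation}\label{eq:trace}
\tr(\ad_x|_\mmu)=k\,\theta(x).
\end{equation}
\end{pro}

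\begin{proof}
By Lemma \ref{lm:null}, the linear map $\mmu\to\End(\mg)$, $u\mapsto\nabla_u$, intertwines $\ad_x|_\mmu$ with the operator $C:=[\nabla_x,\cdot\,]=[A_x,\cdot\,]$. So $\ad_x$ preserves the kernel $\mmi$ of this map, and its action on $\mmu/\mmi$ is conjugate to the action of $C$ on the image. Since $A_x$ is skew-symmetric, so is $C$, for the inner product $\tr(P^*Q)$ on $\End(\mg)$. Hence $\ad_x$ is traceless on $\mmu/\mmi$. On $\mmi$ we have $\ad_x=\nabla_x$ by \eqref{eq:tor}, and the trace there is $k\,\theta(x)$ by \eqref{eq:trW}.
\end{proof}

\section{Proper LCP structures}

We apply the trace formula twice, first to the elements of $\mmu$ and then to $\ts$.

\begin{teo}[{\cite[Thm.~4.2]{dBM}}]\label{teo:unim}
If $\mg$ is unimodular, then all proper LCP structures on $\mg$ are adapted.
\end{teo}

\begin{proof}
Let $(g,\theta,\mmu)$ be an LCP structure and let $u\in\mmu$. By \eqref{eq:tor}, the endomorphism $\ad_u-\nabla_u$ is $y\mapsto-\nabla_yu$. It takes values in $\mmu$, so it has the same trace on $\mg$ and on $\mmu$. Using \eqref{eq:trW} and then \eqref{eq:trace}, which applies because $\mmu$ is a subalgebra, we get
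\begin{equation}\label{eq:H}
H^\mg(u)=(n-q)\,\theta(u)+\tr(\ad_u|_\mmu)=(n-q+k)\,\theta(u).
\end{equation}
If $H^\mg=0$ and $q<n$, this forces $\theta(u)=0$.
\end{proof}

In the main theorem, $\mg$ need not be unimodular.

\begin{teo}[{\cite[Thm.~4.9]{dBM}}]\label{teo:main}
For every adapted LCP structure $(g,\theta,\mmu)$ on a Lie algebra $\mg$, the subspace $\mmu$ is an abelian ideal lying in $\mg'$, its complement $\mmu^\perp$ is a subalgebra, and
\begin{equation}\label{eq:main}
\ad_x|_\mmu=\nabla_x|_\mmu,\qquad \theta(x)=\frac1q\tr(\ad_x|_\mmu),\qquad\forall\,x\in\mg.
\end{equation}
Moreover, $\nabla_u=0$ for all $u\in\mmu$.
\end{teo}

\begin{proof}
Let $u\in\mmu$. Since $\theta(u)=0$, the map $\nabla_u$ is skew-symmetric. Since $\theta$ vanishes on $\mmu$ and on $\mg'$, we have for every $y\in\mg$
\[
g(\nabla_u\ts,y)=-\theta(\nabla_uy)=-\theta(\nabla_yu)-\theta([u,y])=0.
\]
Thus $\nabla_u\ts=0$, that is, $[\ts,u]=\nabla_{\ts}u\in\mmu$. The trace of $\ad_{\ts}|_\mmu$ is therefore $q|\theta|^2$ by \eqref{eq:trW}, and $k|\theta|^2$ by \eqref{eq:trace}. Hence $k=q$, which means that $\nabla_u=0$ for all $u\in\mmu$.

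Now \eqref{eq:tor} reads $[x,u]=\nabla_xu$ for all $x\in\mg$ and $u\in\mmu$. This bracket lies in $\mmu$ and vanishes when $x\in\mmu$, so $\mmu$ is an abelian ideal, and \eqref{eq:main} follows from \eqref{eq:trW}. By \eqref{eq:conf}, $g([\ts,u],u)=|\theta|^2|u|^2$, so $\ad_{\ts}|_\mmu$ is invertible and $\mmu=[\ts,\mmu]\subset\mg'$. We saw in Section 2 that $\mmu^\perp$ is a subalgebra.
\end{proof}

\begin{cor}[{\cite[Cor.~4.10]{dBM}}]\label{cor:main}
In the setting of Theorem \ref{teo:main}, put $\mh:=\mmu^\perp$ and identify $\mmu$ isometrically with $\R^q$. Then
\[
\mg=\mh\ltimes_\alpha\R^q,\qquad\alpha(x)=\xi(x)\Id+\beta(x),\qquad\forall\,x\in\mh,
\]
where $\xi\in\mh^*$ is closed and non-zero, and $\beta:\mh\to\so(q)$ is a representation. The Lie algebra $\mg$ is unimodular exactly when $\xi=-\frac1qH^\mh$.
\end{cor}

\begin{proof}
Theorem \ref{teo:main} gives the semidirect product, with $\alpha(x):=\ad_x|_\mmu=\nabla_x|_\mmu$. The form $\xi:=\theta|_\mh$ is closed, and it is non-zero because $\theta\ne0$ and $\theta|_\mmu=0$. The map $\beta:=\alpha-\xi\Id$ is $\so(q)$-valued by \eqref{eq:conf}, and it is a representation because $\alpha$ is one and $\xi$ is closed. Finally, $H^\mg$ vanishes on the abelian ideal $\mmu$ and equals $H^\mh+q\xi$ on $\mh$.
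\end{proof}

\begin{remark}
If a proper flat subspace $\mmu$ is an ideal, then $H^\mg(u)=\tr(\ad_u|_\mmu)$ for $u\in\mmu$, so the first equality in \eqref{eq:H} gives $\theta|_\mmu=0$. Combining this with the second equality in \eqref{eq:H} and with Theorem \ref{teo:main}, we see that the following conditions on a proper LCP structure are equivalent: it is adapted; $\mmu$ is an ideal; $H^\mg|_\mmu=0$; $\nabla_u=0$ for all $u\in\mmu$. The equivalence of the first two is in \cite[Prop.~4.7]{dBM}.
\end{remark}

For completeness, we end with the converse of Corollary \ref{cor:main}.

\begin{pro}[cf.\ {\cite[Prop.~4.11]{dBM}}]
Let $\mh$ be a Lie algebra with an inner product $h$, a closed 1-form $\xi\ne0$ and a representation $\beta:\mh\to\so(q)$, $q\geq1$, and put $\alpha:=\xi\Id+\beta$. On $\mg:=\mh\ltimes_\alpha\R^q$, let $g$ be the orthogonal sum of $h$ and the standard inner product, and let $\theta$ be equal to $\xi$ on $\mh$ and to zero on $\R^q$. Then $(g,\theta,\R^q)$ is an adapted LCP structure.
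\end{pro}

\begin{proof}
Since $\xi$ is closed, $\alpha$ is a representation, and $\theta$ is closed because $\mg'\subset\mh'+\R^q$. Let $\nabla^\xi$ be the Weyl connection of $(\mh,h)$ with Lee form $\xi$. The formula
\[
\nabla_{x+u}(y+v):=\nabla^\xi_xy+\alpha(x)v,\qquad x,y\in\mh,\quad u,v\in\R^q,
\]
satisfies \eqref{eq:tor} and \eqref{eq:conf}, so it defines the Weyl connection of $(g,\theta)$. This connection preserves $\R^q$, on which $R_{x+u,y+v}$ acts as $[\alpha(x),\alpha(y)]-\alpha([x,y])=0$. Hence $\R^q$ is flat.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AdBM}
A.~Andrada, V.~del Barco, and A.~Moroianu.
\newblock Locally conformally product structures on solvmanifolds.
\newblock {\em Ann. Mat. Pura Appl.}, 2024. doi: 10.1007/s10231-024-01449-9.

\bibitem{dBM}
V.~del Barco and A.~Moroianu.
\newblock The structure of locally conformally product Lie algebras.
\newblock {\em Internat. J. Math.}, 36, 2025. doi: 10.1142/S0129167X25500612. Statements are numbered as in arXiv:2404.17956.

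\bibitem{dBM2}
V.~del Barco and A.~Moroianu.
\newblock The characteristic group of Lie LCP manifolds.
\newblock arXiv:2511.23107.

\bibitem{BM}
F.~Belgun and A.~Moroianu.
\newblock On the irreducibility of locally metric connections.
\newblock {\em J. Reine Angew. Math.}, 714:123--150, 2016.

\bibitem{FM}
B.~Flamencourt and A.~Moroianu.
\newblock On decomposable LCP structures.
\newblock arXiv:2406.11595.

\bibitem{Ko}
M.~Kourganoff.
\newblock Similarity structures and de Rham decomposition.
\newblock {\em Math. Ann.}, 373:1075--1101, 2019.

\bibitem{MN}
V.~Matveev and Y.~Nikolayevsky.
\newblock A counterexample to Belgun-Moroianu conjecture.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 353:455--457, 2015.

\bibitem{Mi}
J.~Milnor.
\newblock Curvatures of left invariant metrics on Lie groups.
\newblock {\em Adv. Math.}, 21:293--329, 1976.

\end{thebibliography}

\end{document}
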